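\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\HH{\mathbb H}\def\E{\mathbb E}
\def\F{\mathcal F}\def\L{\mathcal L}\def\B{\mathcal B}\def\D{\mathcal D}
\def\ve{\varepsilon}\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\dive}{div}

\title[Neumann problem beyond static convexity]{The Neumann problem for Hessian equations in hyperbolic space beyond static convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Neumann problem for $\sigma_k(\nabla^2u-ug)=f$ in hyperbolic space is known to be solvable on strictly static convex domains. For the Monge--Amp\`ere equation we prove solvability on every strictly convex domain on which the sum of the two smallest static principal curvatures is positive, and we show that this condition is sharp. For every $k$ we also prove solvability on $(k-1)$-convex domains, with an arbitrary pole, under a condition that contains strict static convexity as a special case.
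\end{abstract}

\maketitle

\section{Introduction}

The classical theory of the Neumann problem for fully nonlinear equations rests on a pointwise convexity condition at the boundary. On uniformly convex Euclidean domains, the Monge--Amp\`ere equation was solved by Lions--Trudinger--Urbas \cite{LTU}, and the Hessian equations by Ma--Qiu \cite{MQ} and Qiu--Xia \cite{QX}. Jiang--Trudinger \cite{JT} treated $(k-1)$-convex domains with a large Robin coefficient. Lyu \cite{Lyu} recently showed that $(k-1)$-convexity alone is insufficient when $3\le k\le n-2$. For oblique Monge--Amp\`ere problems, solutions can be singular \cite{Wang}, and Urbas \cite{Urbas} proved regularity under a structure condition imposed in every tangential direction. Jian--Tu \cite{JianTu} removed such conditions in the plane. In higher dimensions they assume instead a quadratic bound for the solution along the boundary.

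In hyperbolic space $(\HH^n,g)$, fix a pole $p$ and put $V=\cosh d(p,\cdot)$. For a domain $\Omega\Subset\HH^n$ with boundary $\Sigma$ and outer normal $\nu$, consider
\begin{equation}\label{main}
\begin{cases}
\sigma_k(A[u])=f&\text{in }\Omega,\\
B_Vu=\lambda+\varphi&\text{on }\Sigma,
\end{cases}
\qquad A[u]=\nabla^2u-ug,\quad B_Vu=u_\nu-\frac{V_\nu}Vu,
\end{equation}
where the constant $\lambda$ is unknown. A function $u$ is \emph{$k$-admissible} if $A[u]$ lies in the G\aa rding cone $\Gamma_k$ on $\bar\Omega$. Let $h$ be the second fundamental form of $\Sigma$, with eigenvalues $\kappa_1\le\dots\le\kappa_{n-1}$. We call the eigenvalues $s_i=\kappa_i-V_\nu/V$ of
\[
S=h-\frac{V_\nu}Vg_\Sigma
\]
the \emph{static principal curvatures}. The boundary is \emph{strictly $(k-1)$-convex} if $h\in\Gamma_{k-1}$.

Weng \cite{Weng} solved \eqref{main} when $s_1>0$ and $p\in\Omega$, and for any pole when $s_1>0$ and $h>0$. The same paper shows that $h>0$ alone is insufficient for $k=n\ge3$. In that example all the $s_i$ are negative at the ends of a singular segment. Our main result is that, for $k=n$, one negative static curvature is harmless as long as the next one outweighs it.

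\begin{thm}\label{thm1}
Let $2\le k\le n$, and let $\Omega\Subset\HH^n$ be a connected domain with strictly $(k-1)$-convex $C^{4,\alpha_0}$ boundary. Let $p\in\HH^n$ be arbitrary, $0<f\in C^2(\bar\Omega)$ and $\varphi\in C^3(\Sigma)$. Assume one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $k=n$, and either $n=2$ or $s_1+s_2>0$ on $\Sigma$.
\item Some positive $W\in C^2(\bar\Omega)$ with $A[W]\in\bar\Gamma_k$ satisfies $W_\nu/W<\kappa_1+s_1$ on $\Sigma$.
\item $\int_\Sigma V(\varphi-\min\varphi)<n\int_\Omega V\bigl(f/\binom nk\bigr)^{1/k}$.
\end{enumerate}
Then there is exactly one $\lambda\in\R$ for which \eqref{main} has a $k$-admissible solution. The solution lies in $C^{3,\alpha}(\bar\Omega)$ for some $\alpha>0$ and is unique up to adding a multiple of $V$.
\end{thm}

Condition (a) can be relaxed neither in its threshold nor in the weight given to $s_2$.

\begin{thm}\label{thm2}
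In each case below there are a smooth domain containing $p$, with $h>0$ and the stated property, and smooth data $f>0$, $\varphi$, such that \eqref{main} has no $k$-admissible solution in $C^2(\bar\Omega)$ for any $\lambda$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $3\le k\le n$ and $s_1\ge-\ve$, where $\ve>0$ is prescribed.
\item $4\le k\le n$ and $s_1\ge0$.
\item $k=n\ge3$ and $s_1+\Theta s_2>0$, where $\Theta>1$ is prescribed.
\end{enumerate}
\end{thm}

\begin{rem}\
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item In $\HH^3$, condition (a) is static mean convexity. For $n=2$, the regularity behind (a) is essentially contained in \cite{JianTu}.
\item For $W=V$, condition (b) reads $s_1>0$. So (b) contains the theorem of \cite{Weng}, with $h>0$ weakened to $h\in\Gamma_{k-1}$. For $k<n$ it also allows static convexity to fail by any fixed amount on a sufficiently small cap. Indeed, let $\rho$ be the distance to an exterior point at distance $2r$ from the center of a cap of radius $r$, and let $\max\{0,2-n/k\}<\alpha<1$. Then $\nabla^2\rho^\alpha\in\Gamma_k$, while $\partial_\nu\rho^\alpha\le C$ on $\Sigma$ and $\partial_\nu\rho^\alpha\le-cr^{\alpha-1}$ on the cap. One takes $W=V+\ve(\rho^\alpha-\max\rho^\alpha)$.
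\item Condition (c) holds for constant $\varphi$. Thus the constants $\lambda_k$ used for the geometric inequalities in \cite{Weng} exist on all strictly $(k-1)$-convex domains.
\item We expect $s_1+s_2>0$ to suffice also for $3\le k<n$, but we do not prove this. Our proof of (a) uses the convexity of the solution. We make no sharpness claim for $k=2$, and we do not settle the case $k=3$, $s_1\ge0$.
\end{enumerate}
\end{rem}

Let us describe the proofs. Section \ref{sec3} follows the scheme of \cite{LTU,MQ,Weng}, with two changes: the test function carries a general weight, and the double normal estimate needs only $(k-1)$-convexity. This gives (b). It also gives a $C^2$ estimate whenever the boundary condition has a strict admissible subsolution, in the spirit of \cite{Guan,Guo}, and hence (c).

Under (a), a maximum principle for the largest eigenvalue of $A[u]$ has the wrong sign at the boundary. We construct a strict subsolution instead. We average a possibly singular limit of solutions over small tangential ellipsoids, and minimize over the ellipsoid with a logarithmic reward for volume. The mechanism is that of Pr\'ekopa's theorem \cite{Prekopa}: the minimization preserves convexity. It also improves the boundary condition by the trace of $S$ over the thin axes of the optimal ellipsoid. It remains to show that there are at least two thin axes wherever an improvement is needed. Along a segment this is a version of an observation of Mooney \cite{Mooney}. In degenerate tangential directions we use a second, stretched family of ellipsoids.

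Section \ref{sec2} collects preliminaries. Section \ref{sec3} contains the a priori estimates and reduces Theorem \ref{thm1} to Proposition \ref{key}, which is proved in Section \ref{sec4}. The counterexamples are in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Elementary symmetric polynomials}
Let $F=\sigma_k^{1/k}$, $F^{ij}=\partial F/\partial A_{ij}$ and $\F=\tr(F^{ij})$. In a frame diagonalizing $A\in\Gamma_k$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, write $F_i=F^{ii}$. Put $\lambda_n^-=\max\{0,-\lambda_n\}$. We use the following standard facts; see \cite{CNS,CW}. One has $\F\ge c$, $|A|\le C\lambda_1$, $\sum F_i\lambda_i=F$, and $F^{ij}Y_{ij}\ge0$ for $Y\in\bar\Gamma_k$. The restriction of $A$ to a hyperplane lies in $\Gamma_{k-1}$. For symmetric $\eta$,
\begin{equation}\label{conc}
-F^{ij,rs}\eta_{ij}\eta_{rs}\ge2\sum_{\lambda_i<\lambda_j}\frac{F_i-F_j}{\lambda_j-\lambda_i}\eta_{ij}^2\ge0 .
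\end{equation}
If $F(A)$ stays between positive constants, the Newton--Maclaurin inequalities give
\begin{equation}\label{growth}
\F\ge c\lambda_1^{1/(k-1)},\qquad \sum F_i|\lambda_i|\le C(1+\lambda_n^-)\F .
\end{equation}

\begin{lem}\label{alg}
Let $A\in\Gamma_k$ and let $e$ be a unit vector.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $A(e,e)\le0$, then $F^{ij}e_ie_j\ge c\F$.
\item If $\lambda_n<0$, then $F^{ij}e_ie_j\ge c\F\lambda_n^2/(\lambda_n^2+|Ae|^2)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), expansion of $\sigma_{k-1}(A)$ along the row of $e$ gives $\sigma_{k-1}(A)\le\sigma_{k-1}(A|_{e^\perp})=\sigma_k^{ij}e_ie_j$, and $\tr(\sigma_k^{ij})=(n-k+1)\sigma_{k-1}(A)$.

For (2), fix $i<n$ and let $a_j$ be $\sigma_j$ of the eigenvalues other than $\lambda_i,\lambda_n$. Then $\sigma_k^{ii}=a_{k-1}+\lambda_na_{k-2}>0$ and $\sigma_k^{nn}=a_{k-1}+\lambda_ia_{k-2}\le a_{k-1}(1+|\lambda_i/\lambda_n|)$. By Newton's inequality,
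\[
\sigma_k^{ii}\sigma_k^{nn}=a_{k-1}^2+a_{k-2}(\sigma_k-a_k)\ge ca_{k-1}^2 .
\]
Hence $F_i\ge c\F\lambda_n^2/(\lambda_n^2+\lambda_i^2)$ for all $i$. Jensen's inequality gives (2).
\end{proof}

\subsection{The static potential}
Since $\nabla^2V=Vg$,
\begin{equation}\label{T}
A[Vv]=V\,T[v],\quad T[v]=\nabla^2v+d\log V\otimes dv+dv\otimes d\log V,\quad B_V(Vv)=Vv_\nu .
\end{equation}
In particular $\dive(V^2\nabla v)=V\tr A[Vv]$, so that
\begin{equation}\label{flux}
\int_\Omega V\tr A[u]=\int_\Sigma VB_Vu .
\end{equation}
The tensor $A=A[u]$ is Codazzi. Suppose $F(A)=\tilde f$ and put $\L=F^{ij}\nabla_{ij}$. Commuting derivatives, as in \cite[Section 2]{Weng}, gives
\begin{equation}\label{comm}
\begin{gathered}
\L u=\tilde f+u\F,\qquad \L u_l=\tilde f_l+F^{li}u_i,\\
(\L A)(\xi,\xi)=-F^{ij,rs}A_{ij;\xi}A_{rs;\xi}+\tilde f_{\xi\xi}+\tilde f-\F A(\xi,\xi)\qquad(|\xi|=1).
\end{gathered}
\end{equation}

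We also use the hyperboloid model in Minkowski space $\R^{n,1}$, with $V$ as the time coordinate. A point $X\in\HH^n$ has Klein image $x=X/V$ in the chart where the time coordinate equals $1$. In this chart $T[v]=D^2v$ is the Euclidean Hessian, and
\[
B_V(Vv)=\beta\cdot Dv,\qquad \beta=\nu-\frac{V_\nu}VX .
\]
The vector $\beta$ is parallel to the chart and points out of $\Omega$, and $|V_\nu/V|<1$. The tangent space of $\Sigma\subset\HH^n$ at $X$ is the spacelike subspace $T_x=\{x,\beta(x)\}^\perp$. Differentiating $\beta$ along the hyperboloid gives
\begin{equation}\label{dbeta}
d\beta(\xi)\equiv S\xi\pmod{\R x},\qquad\xi\in T_x .
\end{equation}

\section{A priori estimates}\label{sec3}

Let $u\in C^{3,\alpha}(\bar\Omega)$ be a $k$-admissible solution of \eqref{main}, normalized by $\int_\Omega u/V=0$. Write $\psi=\lambda+\varphi$. Constants depend only on $n,k,\Omega,p$, $\inf f$, $\|f\|_{C^2}$ and $\|\varphi\|_{C^3}$, unless stated otherwise. Since $u\in W^{4,q}_{\rm loc}$ for all finite $q$, Bony's maximum principle \cite{Bony} justifies the computations at interior maxima. Let $d\in C^4(\bar\Omega)$ agree with the distance to $\Sigma$ near $\Sigma$, and put $N=-\nabla d$. Boundary quantities are extended to $\bar\Omega$ with the same regularity.

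\subsection{The gradient estimate}
The argument of \cite{MQX,Weng} works without convexity.

\begin{lem}\label{grad}
$|\lambda|+\|u\|_{C^1(\bar\Omega)}\le C$.
\end{lem}
\begin{proof}
Identity \eqref{flux} bounds $\lambda$ from below. If $\binom nkC^k>\max f$, then $(u+C)/V$ attains its minimum on $\Sigma$, and $\psi\le CV_\nu/V$ there. This bounds $\lambda$ from above.

Let $v=u/V$, $\phi=-d\psi/V$, $m=1+\osc(v-\phi)$ and $z=(v-\phi-\min(v-\phi))/m$. Then $0\le z\le1$, $z_\nu=0$, and $F(T[z]+\chi)=f^{1/k}/(mV)$ with $\|\chi\|_{C^1}\le C$. Consider
\[
\log|\nabla z|^2+\eta(z)+C_1d,\qquad \eta(z)=-\tfrac12\log(2-z).
\]
On $\Sigma$ we have $\partial_\nu|\nabla z|^2=-2h(\nabla z,\nabla z)$. So for large $C_1$ the maximum is interior. At that point take $e_1$ along $\nabla z$, and suppose $z_1$ is large. Then $z_{11}=-\frac12\eta'z_1^2+O(z_1)$ and $z_{1i}=O(z_1)$ for $i>1$. Hence $(T[z]+\chi)_{11}<0$, and $F^{11}\ge c\F$ by Lemma \ref{alg}(1). The equation and its first derivative give
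\[
\L z\ge-C\F z_1,\qquad \L\log|\nabla z|^2\ge-\eta'^2F^{11}z_1^2-C\F z_1 .
\]
As $\eta''=2\eta'^2$, we get $0\ge c\F z_1^2-C\F z_1$. Thus $|\nabla v|\le C(1+\osc v)$.

Multiplying $\dive(V^2\nabla v)\ge0$ by $v-\min v$ gives $\int|\nabla v|^2\le C\osc v$. If $\osc v$ were unbounded along a sequence, the functions $v/\osc v$ would be uniformly Lipschitz, with oscillation $1$ and energy tending to zero. This is impossible.
\end{proof}

\subsection{Global $C^2$ estimate}
Put $\Lambda=\max_{\bar\Omega}|A|$ and $M=\max_\Sigma|A(\nu,\nu)|$.

\begin{lem}\label{red}
Suppose that $W\in C^2(\bar\Omega)$ is positive, $\|\log W\|_{C^1}\le C_0$, and
\begin{equation}\label{W}
F^{ij}A[W]_{ij}\ge W(c_0\F-C_0)\ \text{ in }\Omega,\qquad W_\nu/W\le\kappa_1+s_1-c_0\ \text{ on }\Sigma .
\end{equation}
Then $\Lambda\le C(1+M)$, where $C$ also depends on $c_0>0$ and $C_0$.
\end{lem}
\begin{proof}
We use the corrected tensor of \cite{LTU,Weng}, and treat the third order terms as in \cite{CW,Weng}. Differentiating the boundary condition gives, for tangential $\tau$,
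\[
A(\nu,\tau)=\mu(\tau):=d\psi(\tau)-S\bigl(\tau,(V\nabla(u/V))^T\bigr).
\]
Differentiating again and using the Codazzi equation gives, for $|\tau|=1$,
\begin{equation}\label{tt}
A_{\tau\tau;\nu}=-A((h+S)\tau,\tau)+h(\tau,\tau)A(\nu,\nu)+O(1).
\end{equation}
Extend $\mu$ near $\Sigma$ as an affine function of $(u,\nabla u)$ with $C^2$ coefficients and $\mu(N)=0$. Let $Z=\chi(N\otimes\mu+\mu\otimes N)$, where $\chi$ is a cutoff equal to $1$ near $\Sigma$. Then $\hat A=A-Z$ has no mixed components on $\Sigma$, and by \eqref{comm},
\[
|Z|\le C,\qquad|\nabla_iZ|\le C(1+|\lambda_i|),\qquad|\L Z|\le C\Bigl(\F+\sum F_i|\lambda_i|\Bigr).
\]
Let $\Psi=\log W$ and $a=a_0/(1+M)$, with $a_0$ small. Maximize
\[
\log\hat A(\xi,\xi)+\Psi+\tfrac a2|\nabla u|^2
\]
over all points and all unit vectors $\xi$. At the maximum, $\xi$ is a top eigenvector of $\hat A$. It suffices to bound its eigenvalue $q$ by $C(1+M)$, so we assume that $q$ is large and $q>M$.

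At a boundary maximum, $\xi$ is tangential. Extend it by parallel transport along the normal geodesic, so that $Z(\xi,\xi)=0$ there. By \eqref{tt} and \eqref{W}, the outer derivative is at most $-c_0+C(1+M)/q+Ca_0$. It is nonnegative, so $q\le C(1+M)$.

At an interior maximum, diagonalize $A$ and put $E=\sum F_i\lambda_i^2$ and $\eta=\nabla_\xi A$. Decompose $(\nabla_i\hat A)\xi=q_i\xi+Y_i$ with $Y_i\perp\xi$. Extend $\xi$ as a unit field with $\nabla_i\xi=c_1Y_i/q$ and $\nabla_{ii}\xi=-|\nabla_i\xi|^2\xi$ at the point, where $c_1$ is small. The function $q=\hat A(\xi,\xi)$ then has derivatives $q_i$, and
\begin{equation}\label{Lq}
\L q\ge-F^{ij,rs}\eta_{ij}\eta_{rs}+\frac cq\sum F_i|Y_i|^2-q\F-C\Bigl(\F+\sum F_i|\lambda_i|\Bigr).
\end{equation}
For small $\delta>0$ let
\[
I=\{j:\lambda_j\ge\lambda_1/2\},\qquad J=\{i:\lambda_i\ge-\delta\lambda_1,\ \delta F_i>F_j\text{ for all }j\in I\}.
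\]
Then $\sum_{i\notin J}F_i\le C_\delta E/q^2$. Since $(A-qg)\xi=Z\xi$, the projection $\xi_I$ of $\xi$ onto the span of $\{e_j\}_{j\in I}$ satisfies $|\xi-\xi_I|\le C/q$. By the Codazzi equation, $\eta e_i=q_i\xi+Y_i+(\nabla_iZ)\xi$. So for large $q$,
\[
\sum_{j\in I}\eta_{ij}^2\ge\<\eta e_i,\xi_I\>^2\ge(1-\delta)q_i^2-C_\delta\bigl(q^{-2}|Y_i|^2+1+\lambda_i^2\bigr).
\]
Keep only the pairs $(i,j)\in J\times I$ in \eqref{conc}, and absorb the terms in $Y_i$ by \eqref{Lq}. For $q$ large depending on $\delta$, this gives
\[
\L\log q\ge(1-C\delta)\sum_{i\in J}F_i\frac{q_i^2}{q^2}-\sum_{i\notin J}F_i\frac{q_i^2}{q^2}-(1+\delta)\F-C_\delta\frac E{q^2}.
\]
Now insert $q_i/q=-\Psi_i-a(\lambda_i+u)u_i$, together with
\[
\L\tfrac12|\nabla u|^2\ge\tfrac12E-C\F,\qquad\L\Psi+\sum F_i\Psi_i^2-\F=F^{ij}A[W]_{ij}/W .
\]
We obtain
\[
0\ge(c_0-C\delta-C_\delta a)\F-C_0+\bigl(\tfrac a2-C_\delta a^2-C_\delta q^{-2}\bigr)E .
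\]
Fix $\delta$ and then $a_0$. Either $q^2\le C/a$, or $\F\le C$, in which case $q\le C$ by \eqref{growth}.
\end{proof}

\subsection{Double normal derivative estimate}
The barrier is of the type used in \cite{MQ,Lyu}. Put $\Lambda^-=\max_{\bar\Omega}\lambda_n^-$.

\begin{lem}\label{normal}
Let $\Sigma$ be strictly $(k-1)$-convex, and let $\omega=V\<\nabla(u/V),N\>-\psi$. Then $|\omega|\le C(1+\Lambda^-)^{1/2}d$ near $\Sigma$. In particular, $M\le C(1+\Lambda^-)^{1/2}$.
\end{lem}
\begin{proof}
We have $\omega|_\Sigma=0$, $|\omega|\le C$ and $\nabla\omega=AN+O(1)$. By \eqref{comm} and \eqref{growth}, $|\L\omega|\le C(1+t)\F$, where $t=\lambda_n^-$.

Since $h\in\Gamma_{k-1}$, near $\Sigma$ we have $-\nabla^2d+b_0N\otimes N-cg\in\Gamma_k$ for some $b_0,c>0$. Hence, for large $b$, the function $\varrho=-d+bd^2$ satisfies
\[
\L\varrho\ge c\F+bF^{ij}N_iN_j\qquad\text{on }\{d\le1/(4b)\}.
\]
Take $H=C_1(1+\Lambda^-)^{1/2}$ with $C_1$ large, and $b=H/(6+6\sup|\omega|)$. Then $\pm\omega+H\varrho\le0$ on the boundary of this collar. At an interior maximum $|AN|\le2H$, so Lemma \ref{alg}(2) gives
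\[
0\ge cH+cbH\frac{t^2}{t^2+4H^2}-C(1+t).
\]
If $t\le H$, the first two terms are at least $c(H+\sqrt b\,t)$. If $t>H$, they are at least $cH^2\ge cC_1^2(1+t)$. Both cases are impossible for large $C_1$. So $|\omega|\le Hd$ in the collar, and by the choice of $b$ also outside it. Finally, $\omega_\nu=A(\nu,\nu)+O(1)$.
\end{proof}

\begin{prop}\label{C2}
Let $\Sigma$ be strictly $(k-1)$-convex. Suppose that \textup{(b)} holds, or that some $\underline u\in C^2(\bar\Omega)$ satisfies
\begin{equation}\label{sub}
A[\underline u]\in\bar\Gamma_k\ \text{ in }\Omega,\qquad B_V\underline u\le\psi-\ve\ \text{ on }\Sigma
\end{equation}
with $\ve>0$. Then $\|u\|_{C^2}\le C$, where $C$ also depends on $W$, or on $\ve$ and $\|\underline u\|_{C^1}$.
\end{prop}
\begin{proof}
Under (b), the function $W-\ve'$ satisfies \eqref{W} for small $\ve'>0$. Under \eqref{sub}, put $z=(\underline u-\ve/2-u)/V$ and $W=Ve^{C_1z}$. By \eqref{T},
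\[
F^{ij}A[W]_{ij}/W\ge C_1\bigl(\tfrac\ve2\F-f^{1/k}\bigr)/V,\qquad W_\nu/W\le1-C_1\ve/(2V).
\]
So \eqref{W} holds for large $C_1$. In both cases Lemmas \ref{red} and \ref{normal} give $\Lambda\le C(1+\Lambda)^{1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
The following statement is proved in Section \ref{sec4}.

\begin{prop}\label{key}
Assume \textup{(a)}. Let $u_j$ be admissible solutions of \eqref{main} whose data satisfy uniform bounds as above, and suppose that $\psi_j=B_Vu_j\to\psi$ in $C^3(\Sigma)$. Then \eqref{sub} holds for some $\underline u\in C^2(\bar\Omega)$ and $\ve>0$.
\end{prop}

For $t\in[0,1]$, consider \eqref{main} with the data
\[
f_t^{1/k}=(1-t)\tbinom nk^{1/k}+tf^{1/k},\qquad\varphi_t=(1-t)V_\nu/V+t\varphi .
\]
At $t=0$, a solution is $u=-1+cV$, $\lambda=0$.

We argue for openness and uniqueness as in \cite{Weng}. In terms of $v=u/V$, the linearized problem has no zeroth order term. So a solution of the homogeneous equation with $Vv_\nu$ constant on $\Sigma$ is constant, by the strong maximum principle and Hopf's lemma. The Fredholm alternative and the implicit function theorem, applied to the normalized pair $(u,\lambda)$, show that the set of solvable $t$ is open. The same maximum principle, applied to the difference of two solutions, gives uniqueness.

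Now let solvable parameters $t_j$ converge to $t>0$. By Lemma \ref{grad} we may assume that the constants $\lambda_{t_j}$ converge. We claim a uniform $C^2$ bound. Under (b) this is Proposition \ref{C2}. Under (a), Proposition \ref{key} gives one function $\underline u$ that satisfies \eqref{sub} for all large $j$. Under (c), take $\underline u=t_j-1$. Indeed, \eqref{flux}, $\int_\Sigma V_\nu=n\int_\Omega V$ and Maclaurin's inequality give
\[
\psi_j-B_V\underline u=\lambda_{t_j}+t_j\varphi\ge\frac{t_j}{\int_\Sigma V}\Bigl[n\int_\Omega V\bigl(f/\tbinom nk\bigr)^{1/k}-\int_\Sigma V(\varphi-\min\varphi)\Bigr].
\]
This proves the claim. The equations are now uniformly elliptic and concave, with a linear oblique boundary condition. The $C^{2,\alpha}$ estimate of Lieberman--Trudinger \cite{LT} and the Schauder estimates give a solution in $C^{3,\alpha}(\bar\Omega)$ at $t$. Hence $t=1$ is solvable. \qed

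\section{The Monge--Amp\`ere case}\label{sec4}

This section proves Proposition \ref{key}. We work in the Klein chart, where $\Omega$ is uniformly convex, and identify affine functions on the chart with linear functionals on $\R^{n,1}$. Lengths in $T_x$ are Minkowski lengths. Other lengths are taken in a fixed Euclidean norm.

The functions $v_j=u_j/V$ are uniformly Lipschitz, with $D^2v_j>0$ and $\det D^2v_j\ge c$. Since $\Lambda^-=0$, Lemma \ref{normal} gives
\begin{equation}\label{collar}
|\beta\cdot Dv_j-\psi_j|\le Cd\ \text{ near }\Sigma,\qquad D^2v_j(\beta,\beta)\le C\ \text{ on }\Sigma .
\end{equation}
Along a subsequence, $v_j$ converges uniformly to a convex function $v$ with $\det D^2v\ge c$ in the sense of Alexandrov. By comparison with quadratic polynomials, for every affine $\ell$ and convex $E\subset\bar\Omega$,
\begin{equation}\label{vol}
0\le v-\ell\le\delta\ \text{ on }E\quad\Longrightarrow\quad|E|\le C\delta^{n/2}.
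\end{equation}

\subsection{Supporting planes and chords}
Let $w=v|_\Sigma$. For $a\in\Sigma$, let $\ell_a$ be a subsequential limit of the tangent planes of $v_j$ at $a$. Then $\ell_a\le v$, $\ell_a(a)=w(a)$ and $\ell_a(\beta(a))=\psi(a)$. For $a,b\in\Sigma$ put
\[
\B(a,b)=w(b)-\ell_a(b)\ge0,\qquad m(a,b)=\psi(b)-\ell_a(\beta(b)).
\]

\begin{lem}\label{slack}
We have $m(a,b)^2\le C\B(a,b)$. For almost every $a$ there is a quadratic form $Q_a\ge0$ on the tangent plane, with $\det Q_a\ge c$, such that $\B(a,b)=\frac12Q_a(b-a)+o(|b-a|^2)$.
\end{lem}
\begin{proof}
Fix $j$, drop it from the notation, and let $\ell_a$ be the tangent plane of $v_j$ at $a\in\bar\Omega$. We claim that, for $b\in\Sigma$, small $|t|$ and $z=b+t\beta(b)$,
\begin{equation}\label{ext}
\ell_a(z)\le w(b)+t\psi(b)+Ct^2 .
\end{equation}
For $t\le0$ this follows from $\ell_a\le v$ and \eqref{collar}.

For $t>0$, choose $a$ maximizing $\ell_a(z)$. The gradient of this function of $a$ is $D^2v(a)(z-a,\cdot)\ne0$. So $a\in\Sigma$, and the gradient is a positive multiple of the outer conormal. Write $z-a=\sigma\beta(a)+\tau$ with $\tau$ tangential. Then $\sigma>0$, because $D^2v(z-a,z-a)>0$. Pairing the gradient with $\tau$ and with $\beta(a)$, and using \eqref{collar}, gives
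\[
-C\sigma\le D^2v(\beta,\tau)\le0 .
\]
Uniform convexity gives $\sigma\le Ct-c|b-a|^2$. Hence $\sigma+|b-a|^2\le Ct$ and $b-a=\tau+O(t)$. The function $m(a,\cdot)$ is bounded in $C^2$, vanishes at $a$, and has differential $D^2v(\beta,\cdot)$ there. So $|m(a,b)|\le Ct$, which proves \eqref{ext}.

Inequality \eqref{ext} says that $-tm\le\B+Ct^2$. It passes to the limit, and optimizing in $t$ gives the first assertion.

Since $\B\ge0$, the function $w$ is semiconvex on $\Sigma$, so $Q_a$ exists almost everywhere. It is the absolutely continuous part of the weak limit of $D^2v_j|_{T\Sigma}$. By Fischer's inequality and \eqref{collar}, these forms have determinant at least $c$. This condition is convex, so it is inherited by $Q_a$.
\end{proof}

For distinct $x,y\in\Sigma$ write
\[
e=y-x=\tau-\theta\beta(x),
\]
with $\tau$ tangent to $\Sigma$ at $x$. Then $c|e|^2\le\theta\le C|e|^2$. For $\gamma\in C^2(\Sigma)$ define
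\[
\D\gamma(x,y)=\frac{\gamma(y)-\gamma(x)-d\gamma_x(\tau)}\theta+\psi(x).
\]
This function extends continuously to the compact space $\mathcal X$ consisting of the \emph{chords} $(x,y)$ and the \emph{tangent directions} at points $x\in\Sigma$. The map $\gamma\mapsto\D\gamma$ is affine.

\begin{lem}\label{dual}
Suppose that $\gamma_\ve\in C^2(\Sigma)$ satisfy $\D\gamma_\ve\ge-C\ve$, and that $\liminf_{\ve\to0}\D\gamma_\ve/\ve>0$ at each point of $\mathcal X$. Then the conclusion of Proposition \ref{key} holds.
\end{lem}
\begin{proof}
Suppose that no $\D\gamma$ is positive everywhere. By the Hahn--Banach theorem, there is a probability measure $\mu$ on $\mathcal X$ with $\int\D\gamma\,d\mu\le0$ for all $\gamma$. This contradicts Fatou's lemma for $\D\gamma_\ve/\ve$.

So $\D\gamma\ge3\delta>0$ for some $\gamma$. Let $L_x$ be the affine function that agrees with $\gamma$ to first order at $x$ and has $L_x(\beta(x))=\psi(x)-2\delta$. Then $\gamma(y)-L_x(y)\ge\delta\theta>0$ for $y\ne x$. Hence the convex function $\max_xL_x$ is differentiable at each point of $\Sigma$, with $\beta$-derivative $\psi-2\delta$. The gradients of its mollifications converge uniformly on $\Sigma$. We take $\underline u$ to be $V$ times such a mollification.
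\end{proof}

\subsection{Averaging over optimal ellipsoids}
Each $z\in\R^{n,1}$ near $\Sigma$ can be written uniquely as $z=\rho\,a+t\beta(a)$, with $a=\pi(z)\in\Sigma$, $\rho$ near $1$ and $t$ small. The maps $\pi,\rho,t$ are $C^3$. Define the one-homogeneous Lipschitz function
\[
U(z)=\rho\,w(a)+t\psi(a).
\]
Let $x,y\in\Sigma$, $\xi\in T_x$ and $\eta\in T_y$, with $|\xi|,|\eta|\le R$ and $R$ small. We use the notation
\[
a=\pi(x+\xi),\qquad b=\pi(y+\eta),\qquad P=DU(x+\xi),
\]
where $P$ exists for almost every $\xi$. Note that $t(x+\xi)=O(|\xi|^2)$. Every function $\chi$ bounded in $C^2$ satisfies
\begin{equation}\label{diff}
|\chi(y+\eta)-\chi(y)-\chi(x+\xi)+\chi(x)|\le C(R|e|+|\eta-\xi|).
\end{equation}

\begin{lem}\label{almost}
We have $P=\ell_a+O(R^2)$ and
\[
U(y+\eta)-P(y+\eta)\ge\tfrac12\B(a,b)-C\bigl(R^2|e|^2+|\eta-\xi|^2\bigr).
\]
\end{lem}
\begin{proof}
Put $z=x+\xi$, $z'=y+\eta$ and $\mathfrak m=m(a,\pi(\cdot))$. Then $U-\ell_a=\rho\,\B(a,\pi(\cdot))+t\,\mathfrak m$. The first term has a minimum at $z$, and $\mathfrak m(z)=0$. So $P=\ell_a+t(z)D\mathfrak m(z)$, and the left side of the inequality equals
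\[
\rho(z')\B(a,b)+\bigl(t(z')-t(z)\bigr)m(a,b)+t(z)\bigl[\mathfrak m(z')-D\mathfrak m(z)(z'-z)\bigr].
\]
The last term is $O(R^2|z'-z|^2)$. For the middle term, use Lemma \ref{slack} and \eqref{diff} with $\chi=t$.
\end{proof}

Take $y=x$ in Lemma \ref{almost}. For a fixed $C_1$, the function
\[
U_x(\xi)=U(x+\xi)+C_1|\xi|^2
\]
is therefore convex on a fixed ball $\{|\xi|\le r_0\}\subset T_x$. Identifying tangent spaces by $d\pi$, we also have
\begin{equation}\label{QU}
Q_a\le CD^2U_x(\xi)\quad\text{almost everywhere}.
\end{equation}

Let $\zeta$ be a random vector in $\R^{n-1}$ with a smooth radial density that is positive exactly on the open unit ball. Let $\E$ denote expectation. For small $\ve,R>0$ put $K=\ve/R^2$ and define
\[
\gamma_{\ve,R}(x)=\min_B\bigl\{\E\,U_x(B\zeta)+\phi(B)\bigr\},\qquad\phi(B)=\frac K2|B|^2-\ve\log\det B .
\]
Here $B:\R^{n-1}\to T_x$ is a linear isomorphism of operator norm at most $r_0$, $|B|$ is its Hilbert--Schmidt norm, and $\det B$ is the product of its singular values $b_1\le\dots\le b_{n-1}$.

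The expression in braces depends only on $BB^T$. It is increasing in $b_i$ for $b_i>R$, so a minimizer has all $b_i\le R$. In an orthonormal frame of $T_x$ we may take $B$ symmetric and positive. The expression is then uniformly convex in $B$. It is $C^2$ in $(x,B)$, as one sees from the change of variables $\zeta\mapsto\pi(x+B\zeta)$. Thus $\gamma_{\ve,R}\in C^2(\Sigma)$.

At the minimizer, with $\xi=B\zeta$, we have for every linear $Y:\R^{n-1}\to T_x$
\begin{equation}\label{EL}
\E[DU_x(\xi)(Y\zeta)]=-D\phi(B)Y .
\end{equation}
In particular, for each endomorphism $L$ of $T_x$,
\begin{equation}\label{Gamma}
\E[DU_x(\xi)(L\xi)]=\ve\tr(L\Gamma),\qquad\Gamma=I-BB^T/R^2,\quad0\le\Gamma\le I .
\end{equation}
Take $L=I$, and let $\ell$ be any affine function supporting $U_x$ at $0$. Convexity gives $\E(U_x-\ell)(\xi)\le(n-1)\ve$. Since $U_x-\ell$ is convex and nonnegative, it follows that
\begin{equation}\label{height}
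0\le(U_x-\ell)(B\zeta)\le C\ve\qquad\text{for }|\zeta|\le\tfrac34 .
\end{equation}

The next lemma is the main estimate.

\begin{lem}\label{chord}
There is $K_0$ such that, if $K\ge K_0$ and $R$ is small, then on $\mathcal X$
\[
\D\gamma_{\ve,R}\ge\ve V(x)\tr(S\Gamma)-CR^2+c\,\mathcal N .
\]
Here $S$ and $\Gamma$ are taken at $x$, the constants do not depend on $\ve$ or $R$, and
\[
\mathcal N=\begin{cases}
\inf\{\B(a,b):|a-x|+|b-y|\le CR\}&\text{at a chord }(x,y),\\
\min\{1,\ \E\,\lambda_{\min}(Q_{\pi(x+B\zeta)})\}&\text{at a tangent direction at }x .
\end{cases}
\]
\end{lem}
\begin{proof}
Fix a chord $(x,y)$, and let $B,B'$ be minimizers at $x,y$. Let $\Pi$ be the orthogonal projection of $\R^{n,1}$ onto $T_x$. Put $\omega=\Pi\beta(y)$, so that $|\omega|\le C|e|$.

\smallskip\noindent\emph{Step 1. An expanding map.}
We find a linear functional $\varkappa$ on $T_y$, with $|\varkappa|\le C|e|$, such that $J\eta=\Pi\eta+\varkappa(\eta)\omega$ satisfies
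\begin{equation}\label{J}
|\eta|\le|J\eta|\le(1+C|e|^2)|\eta|,\qquad\eta\in T_y .
\end{equation}
Let $\Pi^*:T_x\to T_y$ be the adjoint of $\Pi|_{T_y}$, and let $Y\in\HH^n$ correspond to $y$. Then
\[
|\Pi^*\xi|^2=|\xi|^2+\<\xi,Y\>^2-\<\xi,\nu(y)\>^2=(1+O(|e|^2))|\xi|^2 .
\]
Since $\nu(y)=\beta(y)+(V_\nu/V)Y$ and $\max|V_\nu/V|<1$, we also have
\[
|\Pi^*\xi|^2\ge|\xi|^2-C_2^2\<\xi,\omega\>^2 .
\]
If $\omega=0$, take $\varkappa=0$. Otherwise choose a unit vector $\mathbf n\in T_y$ orthogonal to $\Pi^*(\omega^\perp)$, with $\sigma=\<\mathbf n,\Pi^*\omega\>/|\omega|\ge0$. For $\varkappa=t\<\mathbf n,\cdot\>$,
\[
|J^*\xi|^2=|\Pi^*\xi|^2+(2t\sigma/|\omega|+t^2)\<\xi,\omega\>^2 .
\]
Choose $t\ge0$ so that the coefficient equals $C_2^2$. Then $t\le C_2$. For small $|e|$ we have $\sigma\ge1/2$, so $t\le C_2^2|\omega|$. This proves \eqref{J}, because $J$ and $J^*$ have the same singular values.

\smallskip\noindent\emph{Step 2. Coupling the ellipsoids.}
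Put $M=JB'$. After composing $B'$ with an orthogonal matrix, we may assume that $B^{-1}M$ is symmetric and positive. Put
\[
\xi=B\zeta,\quad\eta=B'\zeta,\quad\Delta=|M-B|,\quad\mathcal G=\phi(B')-\phi(B)-D\phi(B)(M-B).
\]
Then $|\eta-\xi|\le C(\Delta+R|e|)$. We claim that
\begin{equation}\label{G}
\mathcal G\ge0,\qquad\Delta^2\le2\mathcal G/K+CR^2|e|^2 .
\end{equation}
Let $\mu_iR$ be the singular values of $M$ and $\alpha_i$ the eigenvalues of $B^{-1}M$, both in increasing order. By \eqref{J}, $\mu_i\le1+C|e|^2$, and the singular values of $B'$ are at most $\min\{\mu_i,1\}R$. Since $\frac12\mu^2-\log\mu$ decreases on $(0,1]$,
\[
\phi(M)-\phi(B')\le\mathcal E:=\ve\sum_{\mu_i>1}\bigl(\tfrac12\mu_i^2-\tfrac12-\log\mu_i\bigr)\le C\ve|e|^2 .
\]
Therefore
\[
\mathcal G\ge\frac K2\Delta^2+\ve\sum_i(\alpha_i-1-\log\alpha_i)-\mathcal E ,
\]
which gives the second inequality in \eqref{G}. As $b_i\le R$, we have $\alpha_i\ge\mu_i$, and Mirsky's inequality for singular values gives $\Delta^2\ge R^2\sum(\mu_i-1)_+^2$. So the first two terms add up to at least $\mathcal E$, and $\mathcal G\ge0$.

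\smallskip\noindent\emph{Step 3. The expansion.}
Write $\gamma=\gamma_{\ve,R}$. By \eqref{EL} and $U(x+\xi)=P(x+\xi)$,
\begin{equation}\label{exp}
\begin{aligned}
\gamma(y)-\gamma(x)={}&\mathcal G+\E\bigl[U(y+\eta)-P(y+\eta)\bigr]+C_1\E\bigl[|\eta|^2-|J\eta|^2+|J\eta-\xi|^2\bigr]\\
&+\E\,P((1-\Pi)\eta)-\E\,\varkappa(\eta)P(\omega)+\E\,P(e).
\end{aligned}
\end{equation}
Let $\mathcal R$ denote any quantity bounded by $C(R^2|e|^2+\Delta^2)$. By Lemma \ref{almost} and \eqref{J}, the first line is at least $\mathcal G+\frac12\E\B(a,b)+\mathcal R$. We treat the three remaining terms in turn.

On the span of $x$ and $\beta(x)$ we have $P=P^0+O(R)$, where $P^0(x)=w(x)$ and $P^0(\beta(x))=\psi(x)$. Taylor expansion of the projection onto $T_y$ gives
\[
(1-\Pi)\eta=I_\tau\xi+O(R|e|^2+|e||\eta-\xi|),
\]
where $I_\tau$ is linear in $\tau$ and takes values in that span. Since $\E\eta=0$, the first term equals $\E(P-P^0)((1-\Pi)\eta)$. It is thus a linear function of $\tau$ plus $\mathcal R$.

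For the second term, write $\omega=\Pi(\beta(y)-\beta(x))$. Use $P=\ell_a+O(R^2)$, the approximation by $P^0$, and \eqref{diff} with $\chi=\mathfrak m$. This gives
\[
P(\omega)=\text{const}-m(a,b)+O(R|e|+\Delta),
\]
where the constant does not depend on $\zeta$. Since $\E\varkappa(\eta)=0$ and $|\varkappa(\eta)|\le CR|e|$, Lemma \ref{slack} yields
\[
|\E\,\varkappa(\eta)P(\omega)|\le\tfrac14\E\B(a,b)+\mathcal R .
\]

The third term is $\E P(\tau)-\theta\,\E P(\beta(x))$. We have $P(\beta(a))=\psi(a)$. The vector $x+\xi$ is a multiple of $X+V(x)\xi$, so by \eqref{dbeta}
\[
\beta(a)-\beta(x)=V(x)S\xi+l(\xi)x+O(R^2),
\]
with $l$ linear. Using $\E\xi=0$, $P(x)=w(x)+O(R)$ and \eqref{Gamma}, we obtain
\[
\E P(\beta(x))=\psi(x)-\ve V(x)\tr(S\Gamma)+O(R^2).
\]

Insert these estimates in \eqref{exp}. For large $K_0$, the term $C\Delta^2$ is absorbed by \eqref{G}. We find a linear function $L$, independent of $y$, with
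\[
\gamma(y)-\gamma(x)-L(\tau)+\theta\psi(x)\ge\theta\bigl(\ve V(x)\tr(S\Gamma)-CR^2\bigr)+\tfrac14\bigl(\E\B(a,b)+\mathcal G\bigr).
\]
Letting $y\to x$ shows that $L=d\gamma_x$. Division by $\theta$ proves the lemma for chords.

For a tangent direction, let $y\to x$ along it. By \eqref{diff}, $b-a=e+O(R|e|+\Delta)$. Fix a small $c_1>0$. If $\Delta\ge c_1|e|$ along a subsequence, then $\mathcal G/\theta\ge c$ by \eqref{G}. Otherwise $c|e|\le|b-a|\le C|e|$ for all $\zeta$. Lemma \ref{slack} and Fatou's lemma then give $\liminf\E\B(a,b)/\theta\ge c\,\E\lambda_{\min}(Q_a)$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Let $n\ge3$. Then $s_i\ge s_2>0$ for $i\ge2$. If $b_2\le\delta R$, two eigenvalues of $\Gamma$ are at least $1-\delta^2$, and so
\[
\tr(S\Gamma)\ge s_1+s_2-C\delta^2 .
\]
By (a) and Lemma \ref{chord}, we can therefore fix $K\ge K_0$ and $\delta\in(0,1)$ such that, with $R=(\ve/K)^{1/2}$,
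\begin{equation}\label{good}
b_2(x)\le\delta R\quad\Longrightarrow\quad\D\gamma_{\ve,R}\ge c\ve\ \text{ at all points of $\mathcal X$ based at $x$}.
\end{equation}
If $n=2$, take $K=K_0$ and $\delta=1/2$, and regard the hypothesis of \eqref{good} as never satisfied.

Put $R'=\delta R/8$. For a large constant $T$, define
\[
\gamma_\ve=(1-T^{-3/2})\gamma_{\ve,R}+T^{-3/2}\gamma_{T\ve,R'} .
\]
From now on constants are independent of $T$, unless it appears as a subscript. Lemma \ref{chord} gives $\D\gamma_{\ve,R}\ge-C\ve$ and $\D\gamma_{T\ve,R'}\ge-CT\ve$. So $\D\gamma_\ve\ge-C\ve$.

It remains to verify the second hypothesis of Lemma \ref{dual}. Fix a point of $\mathcal X$ based at $x$, and a sequence $\ve\to0$. We may pass to subsequences freely. If $b_2(x)\le\delta R$ along the sequence, then \eqref{good} gives $\D\gamma_\ve\ge(c/2-CT^{-1/2})\ve$, which suffices for large $T$.

Otherwise, let $H\subset T_x$ be the span of all axes of the optimal ellipsoid except the shortest, and let $\omega$ be its unit normal. Both depend on $\ve$. By \eqref{height}, every affine $\ell$ supporting $U_x$ at $0$ satisfies
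\begin{equation}\label{fat}
0\le U_x-\ell\le C\ve\quad\text{on }H\cap\{|\xi|\le2R'\}.
\end{equation}
Let $\xi_2,\dots,\xi_{n-1}$ be an orthonormal basis of $H$.

\smallskip\noindent\emph{Case 1: a chord $(x,y)$.}
We show that the quantity $\mathcal N$ for $\gamma_{\ve,R}$ stays away from zero, so that $\D\gamma_\ve/\ve\to\infty$. If not, a limit of planes $\ell_a$ touches $v$ at both $x$ and $y$. So $v$ is affine on $[x,y]$. Let $z\in\Omega$ be the midpoint, and let $\bar\omega=d\pi_x(\lim\omega)$. Choose a supporting plane $\ell$ of $v$ at $z$ that realizes the one-sided derivative of $v$ in the direction $\bar\omega$. Then $\ell=v$ on $[x,y]$, and $(v-\ell)(z+L\ve\bar\omega)=o(\ve)$ for each fixed $L$.

For $\xi=R'\xi_i$, \eqref{fat} gives $U(x+\xi)+U(x-\xi)-2w(x)\le C\ve$. Moreover,
\[
(U-\ell)(x\pm\xi)=\rho\,(v-\ell)(\pi(x\pm\xi))+O(\ve),
\]
and $v-\ell\ge0$. Hence $(v-\ell)(\pi(x+\xi))\le C\ve$.

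So, for small $\ve$, we have $0\le v-\ell\le C\ve$ on the simplex with vertices
\[
x,\quad y,\quad z+L\ve\bar\omega,\quad\pi(x+R'\xi_i)\ \ (2\le i\le n-1).
\]
The chord is transversal to $\Sigma$, so this simplex has volume at least $cL\ve^{n/2}$. The constants do not depend on $L$. For large $L$ this contradicts \eqref{vol}.

\smallskip\noindent\emph{Case 2: a tangent direction.}
Let $\hat B$ be the minimizer for $\gamma_{T\ve,R'}$ at $x$. Put $\varsigma=|\hat B^T\omega|$ and $\zeta_0=\hat B^T\omega/\varsigma$. Thus $\varsigma\le R'$ is the half-width of the ellipsoid in the direction $\omega$. Choose $\ell$ supporting $U_x$ at $0$ and realizing the one-sided derivative in the direction $\omega$.

Let $\xi_1$ be either $T\ve\omega$ or $\hat B\zeta_0$. By the Lipschitz bound or by \eqref{height}, $U_x-\ell\le CT\ve$ at $\pm\xi_1/2$. Let $B^\sharp$ have columns $\xi_1/(2n)$ and $R'\xi_i/(2n)$, $i\ge2$. By \eqref{fat} and convexity, $U_x-\ell\le CT\ve$ on the ellipsoid of $B^\sharp$. Comparing $\hat B$ with $B^\sharp$ in the definition of $\gamma_{T\ve,R'}$ gives $\det\hat B\ge c\det B^\sharp$. Together with Hadamard's inequality, this yields
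\begin{equation}\label{det}
c\max\{\varsigma,T\ve\}R'^{\,n-2}\le\det\hat B\le\varsigma R'^{\,n-2}.
\end{equation}
In particular, $\varsigma\ge cT\ve$.

Let $\mathfrak d$ be the maximum of $(U_x-\ell)(\hat B\zeta)$ on $\{|\zeta-\zeta_0/2|\le1/8\}$. The points $\hat B\zeta$ in question have the form $\xi'+t\omega$, with $\xi'\in H$, $|\xi'|\le R'$ and $0<t\le\varsigma$. By the choice of $\ell$, we have $(U_x-\ell)(2t\omega)=o(t)$. This is uniform in $\omega$ by Dini's theorem, since $U_x$ is a fixed convex function. Convexity, \eqref{fat} and \eqref{height} now give
\begin{equation}\label{osc}
\mathfrak d\le\min\{CT\ve,\ C\ve+o(\varsigma)\}.
\end{equation}

The Laplacian of the convex function $\zeta\mapsto U_x(\hat B\zeta)$ has mass at most $C\mathfrak d$ on $\{|\zeta-\zeta_0/2|\le1/16\}$. By \eqref{QU}, it follows that $Q_a\le C\mathfrak d(\hat B\hat B^T)^{-1}$ with probability at least $c$. On this event, $\det Q_a\ge c$ and \eqref{det} give
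\[
\lambda_{\min}(Q_a)\ge\frac{c(\det\hat B)^2}{R'^2\,\mathfrak d^{n-2}}\ge c\,\frac{\varsigma^2}\ve\Bigl(\frac\ve{\mathfrak d}\Bigr)^{n-2}.
\]
If $\varsigma/\ve\to\infty$, the right side divided by $\ve$ is at least $c_T(\varsigma/\ve)^2$, which tends to infinity. If $\varsigma/\ve$ is bounded, \eqref{osc} gives $\mathfrak d\le C\ve$ for small $\ve$, so the right side is at least $cT^2\ve$. In both cases Lemma \ref{chord} gives $\liminf\D\gamma_{T\ve,R'}/\ve\ge cT^2-CT$. Hence
\[
\liminf\D\gamma_\ve/\ve\ge cT^{1/2}-C,
\]
which is positive for large $T$.

The required size of $T$ does not depend on the point of $\mathcal X$. Lemma \ref{dual} therefore completes the proof of Proposition \ref{key}, and with it the proof of Theorem \ref{thm1}. \qed

\section{Counterexamples}\label{sec5}

As in \cite{Weng}, we compare with a singular function. Our functions are modeled on the examples of Pogorelov \cite{Pog} and Caffarelli \cite{Caf}. Write Klein coordinates as
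\[
x=(x',x'',y)\in\R^j\times\R^{k-1-j}\times\R^{n-k+1},\qquad r=|x'|,
\]
and let $\mathbf x=Vx$ be the spatial coordinates on the hyperboloid, as in \cite{HLWX}. We take $\Omega=\{G(\mathbf x)<1\}$, where $G$ is even in $\mathbf x'$ and in $\mathbf x''$.

The vector $\beta$ is spatial and orthogonal to $\Sigma$. So $\beta=c(\mathbf x)DG(\mathbf x)$ with $c(\mathbf x)>0$. Then \eqref{dbeta} gives $S=c(\mathbf x)D^2G|_{T\Sigma}$, and $V_\nu/V=\beta\cdot\mathbf x$. Our domains are small perturbations of the convex body $\{G_0<1\}$, where
\[
G_0=|\mathbf y|^2+|\mathbf x''|^2+|\mathbf x'|^4 .
\]
For this body $S\ge0$ and $V_\nu>0$. Hence all our domains contain $p$ and have $h>0$.

\begin{lem}\label{non}
Let $\underline v$ be Lipschitz on $\bar\Omega$ and smooth for $r>0$, with $\underline v(x)\ge\underline v(0,x'',y)+cr^{4/3}$. Suppose that, for $r>0$,
\[
D^2\underline v\ge0,\quad\sigma_k(D^2\underline v)\ge c\ \text{ in }\Omega,\qquad\beta\cdot D\underline v\le\varphi:=C(r^2+|x''|^2)\ \text{ on }\Sigma .
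\]
Then, for a small constant $f>0$, problem \eqref{main} has no $k$-admissible solution in $C^2(\bar\Omega)$.
\end{lem}
\begin{proof}
Suppose that $u=Vv$ is a solution. The set $\{x'=0,\ x''=0\}$ is totally geodesic of dimension $n-k+1$. It contains $p$ and meets $\Sigma$ orthogonally. On it, the tangential trace of $A[u]$ is positive, and $\varphi$ vanishes on its intersection with $\Sigma$. So \eqref{flux}, applied in this subspace, gives $\lambda>0$.

Consider a maximum point of $\underline v-v$. It cannot have $r=0$. Indeed, move from it by $\pm x'$, and also inward by $O(|x'|^2)$ if it lies on $\Sigma$. The resulting second difference is at least $c|x'|^{4/3}$ for $\underline v$, and $O(|x'|^2)$ for $v$. Nor can it be an interior point, since there $D^2v\ge D^2\underline v$ would give $f\ge c$. So it lies on $\Sigma$, and $\lambda+\varphi\le\beta\cdot D\underline v\le\varphi$ there. This contradicts $\lambda>0$.
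\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For (1) take $j=2$ and a small $\ve>0$. For (2) take $j=3$ and $\ve=0$. With $q=(j+1)/2$, put
\[
G=G_0-\ve|\mathbf x'|^2,\qquad\underline v=r+r^q\bigl(1+|y|^2/10\bigr)+|x''|^2 .
\]
Then $s_1\ge-C\ve$. Since $q\ge3/2$ and $|y|<1$, the Hessian of the middle term of $\underline v$ in $(x',y)$ is at least $c\diag(r^{q-2}I,r^qI)$. The term $r$ contributes $1/r$ in $j-1$ directions. So $\sigma_k(D^2\underline v)\ge c\,r^{1-j}r^{q-2}r^q=c$. On $\Sigma$,
\[
DG(\mathbf x)\cdot D\underline v\le-2\ve r+Cr^q+C|x''|^2\le C_\ve(r^2+|x''|^2)
\]
in both cases. Lemma \ref{non} applies.

For (3) take $j=2$, so that $y\in\R$. For small $\delta>0$, and $\ve>0$ much smaller, put
\[
G=G_0+\ve\bigl[\mathbf y(\mathbf x_1^2-\mathbf x_2^2)+(|\mathbf x''|^2-\delta)|\mathbf x'|^2\bigr].
\]
Let $n_\pm=\pm\mathbf y+|\mathbf x''|^2-\delta$. On $\Sigma$,
\[
D^2G\ge\diag\bigl(2\ve n_++3|\mathbf x'|^2,\ 2\ve n_-+3|\mathbf x'|^2,\ I\bigr).
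\]
This is positive definite where $|\mathbf x'|^2\ge C\ve$. On the rest of $\Sigma$ we have $\mathbf y^2+|\mathbf x''|^2=1+O(\ve^2)$. Up to $O(\sqrt\ve)$, the hyperbolic metric $I-\mathbf x\otimes\mathbf x/V^2$ is there block diagonal, and Euclidean in $\mathbf x'$. The min--max principle gives
\[
\frac{s_1+\Theta s_2}{c(\mathbf x)}\ge2\ve\bigl[(\Theta-1)|\mathbf y|+(\Theta+1)(|\mathbf x''|^2-\delta)\bigr]-C\ve^{3/2}>0 .
\]
Now take
\[
\underline v=\mathsf q^{2/3}(1+\ve^{3/2}y^2)+|x''|^2,\qquad\mathsf q=r^2-2\sqrt2\,\ve y(x_1^2-x_2^2).
\]
The blocks of its Hessian satisfy
\[
\underline v_{x'x'}\ge cr^{-2/3}I,\qquad\underline v_{x'y}=O(\ve r^{1/3}),\qquad\underline v_{yy}\ge c\ve^{3/2}r^{4/3}.
\]
So $D^2\underline v>0$ and $\det D^2\underline v\ge c_\ve$. At the two boundary points with $x'=0$ and $x''=0$, we have $\mathbf y=\pm1$ and $V=\sqrt2$. Near them, the terms in $x_1^2-x_2^2$ cancel to leading order, and
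\[
DG(\mathbf x)\cdot D\mathsf q=\bigl(-4\sqrt2\,\ve\delta+O(\ve^2)+o(1)\bigr)r^2 .
\]
Hence $\beta\cdot D\underline v\le C|x''|^2$ near these points. Elsewhere $\beta\cdot D\underline v$ is bounded. Lemma \ref{non} applies again.
\end{proof}

\begin{rem}
Take $-1<\delta<0$ in the last family of domains. The same computation gives $s_1+s_2>0$ on $\Sigma$, while $s_1<0$ at $\mathbf y=\pm1$. These domains contain the pole and are not static convex, and Theorem \ref{thm1}(a) solves the problem on them for all data. In this family, solvability for all data is thus lost as $\delta$ changes sign.
\end{rem}

\end{document}
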